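\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{\bf Sharp global well-posedness for periodic dissipative Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\NN{\mathcal{N}}
\def\bb{\mathfrak{b}}
\def\fa{\mathfrak{a}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\sgn{\mathop{\rm sgn}\nolimits}

\begin{document}
\maketitle
\noindent{\bf Abstract.}\, We prove that the equation
$u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=0$ is globally well-posed in
$H^{-1}(\T)$ for every $0<\alpha<1$, and ill-posed in $H^s(\T)$ for
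$s<-1$. On mean-zero data in $H^{-1}(\T)$, the flow is locally Lipschitz
if and only if $\alpha\geq1/2$. For $\alpha<1/2$ the proof rests on an
estimate, with loss of derivatives, for the linearized equation.

\section{Introduction}
This paper determines the critical Sobolev index of the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}u_t+u_{xxx}+|D_x|^{2\alpha}u+uu_x=0, & t>0,\ x\in\T=\R/\Z,\\
u(0,x)=u_0(x),\end{array}\right.
\end{equation}
where $u$ is real valued and $0<\alpha<1$.

For the periodic KdV equation, fixed point arguments give well-posedness
in $H^s(\T)$ for $s\geq-1/2$ \cite{Bo,KPV,CKSTT}, and they cannot go
further. Kappeler and Topalov \cite{KT} reached $H^{-1}(\T)$ by means of
Birkhoff coordinates. Killip and Vi\c san \cite{KV} gave another proof,
based on commuting flows, which also covers the line. Molinet \cite{Mo}
showed that the index $-1$ is sharp. Both proofs of well-posedness in
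$H^{-1}$ use the complete integrability of KdV, which dissipation destroys.

On the line, Molinet and Ribaud solved (\ref{eq}) for $s>-3/4$ \cite{MR1},
and for $s>-1$ when $\alpha=1$ \cite{MR2}. Vento \cite{Ve} reached
$s>-3/(5-2\alpha)$ for $\alpha>1/2$ (see also \cite{HP,GW}). He raised the
periodic problem, and expected that Bourgain's method would give an index
going from $-1/2$ at $\alpha=0$ to $-1$ at $\alpha=1$.

On the circle, the case $\alpha=1$ was settled by Molinet and Vento
\cite{MV}: the KdV-Burgers equation is well-posed in $H^{-1}(\T)$ and
ill-posed below. A family of dissipative perturbations is treated for
$s\geq-1/2$ in \cite{CP}. For $\alpha=0$, with a forcing term, Shan
\cite{Sh} recently constructed trajectories in $H^{-1}(\T)$ by compactness,
leaving their uniqueness open. We know of no well-posedness result in
$H^{-1}(\T)$ for $0<\alpha<1$.

We show that the critical index of (\ref{eq}) is $-1$, whatever the value
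of $\alpha$. We also show that the flow is not uniformly continuous for
$-1\leq s<-1/2-\alpha$. Thus, for $\alpha<1/2$, we obtain well-posedness
for a non-integrable equation in a range where no contraction argument can
work.

The difficulty is the following. At this regularity, a change in the
$n$-th KdV action changes the $n$-th frequency by an amount of order $n$.
Over the lifetime $n^{-2\alpha}$ of the mode, errors in the actions become
errors in the phases that are $n^{1-2\alpha}$ times larger. The
dissipation could then feed these back into the actions. Two facts prevent
this. First, the effect of a \emph{constant} damping on an action is
exactly a function of the actions plus a time derivative, even on resonant
tori. Second, the $n$-th action sees $|D_x|^{2\alpha}$ as a constant
damping, up to smoothing terms and to high-high-low interactions which can
be removed.

The first fact is a counterpart of the observation, made in the physics
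literature, that currents of conserved charges break integrability only
weakly (see \cite{SM}). We also borrow the use of Birkhoff coordinates for
damped KdV from \cite{KuP,Sh}, the diagonal Green's function and
equicontinuity from \cite{KV}, the Miura map at the $H^{-1}$ level from
\cite{KTr,BK}, and short-time $L^4$ estimates from \cite{Bo,Mo}.

\subsection{Notations}
We write $f'=\partial f=\partial_xf$, $\la f,g\ra=\int_\T fg$, and
$\|f\|_j$ for the $L^j(\T)$ norm, with $\|f\|=\|f\|_2$. The space of real
mean-zero elements of $H^s(\T)$ is $H^s_0$, and $\mathbb A$ is the Wiener
algebra. For dyadic $L\geq1$, the notation $n\sim L$ means $L\leq|n|<2L$,
and $f_L$ is the part of $f$ with such frequencies. The projection on the
modes $\pm n$ is $\pi_n$.

Set $\Lambda=|D_x|^{2\alpha}$, $\gamma_n=|2\pi n|^{2\alpha}$,
$\tau_yf=f(\cdot+y)$ and $\delta_y=\tau_y-1$. With
$d\mu=c_\alpha|y|^{-1-2\alpha}dy$ on $\R$, we have
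$$\Lambda f=-\,{\rm p.v.}\!\int\delta_yf\,d\mu,\qquad
\Gamma(f):=2f\Lambda f-\Lambda(f^2)=\int(\delta_yf)^2d\mu\geq0 .$$
For mean-zero $f$ one has $\int\|\delta_yf\|^2d\mu\simeq\|f\|_{H^\alpha}^2$
and, if $\alpha<1/2$,
$$\int\|\delta_yf\|\,d\mu\simeq\|f\|_*:=\sum_LL^{2\alpha}\|f_L\| .$$

\subsection{Main results}
A Galilean transformation reduces (\ref{eq}) to mean-zero solutions, and
$q=-u/6$ then solves
\begin{equation}\label{q}q_t=-q'''+6qq'-\Lambda q.\end{equation}
The Miura map $\M(r)=r'+r^2-\|r\|^2$ is a diffeomorphism from $L^2_0$ onto
$H^{-1}_0$. Let $B=d\M(r)$, and extend $B^{-1}$ by zero on constants. Since
\begin{equation}\label{LM}\Lambda(r'+r^2)=(\partial+2r)\Lambda r-\Gamma(r),\end{equation}
the substitution $q(t,x)=\M(r(t))(x-6\int_0^t\|r\|^2)$ turns (\ref{q}) into
\begin{equation}\label{r}
r_t=X(r)-\Lambda r+Y(r),\qquad X(r)=-r'''+6r^2r',\quad Y(r)=B^{-1}\Gamma(r).
\end{equation}
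Our key estimate concerns the linearization of this equation.

\begin{theorem}\label{thlin}
Let $0<\alpha<1/2$ and let $\K\subset L^2_0$ be compact. There is
$C=C(\alpha,\K)$ such that, for any smooth solution $r:[0,1]\to\K$ of
(\ref{r}) and any smooth mean-zero solution $\rho$ of the equation
linearized at $r$,
$$\sup_{0\leq t\leq1}\|\rho(t)\|_{H^{-1}}\leq
C\exp\Big(C\int_0^1\|r(t)\|_*\,dt\Big)\|\rho(0)\|_{H^{-\alpha}}.$$
\end{theorem}

It leads to our main result.

\begin{theorem}\label{main}
Let $0<\alpha<1$, $-1\leq s<0$ and $u_0\in H^s(\T)$. For every $T>0$,
(\ref{eq}) has a unique solution in
$$\mathcal C([0,T],H^s(\T))\cap\mathcal C^\infty((0,T]\times\T).$$
The map $u_0\mapsto u$ is continuous from $H^s(\T)$ to
$\mathcal C([0,T],H^s(\T))$. If $\alpha\geq1/2$, it is locally Lipschitz
on $H^{-1}_0$.
\end{theorem}

Neither the index $-1$ nor the threshold $1/2$ can be improved.

\begin{theorem}\label{opt}
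Let $0<\alpha<1$ and $T>0$.
\begin{enumerate}
\item[(a)] There are smooth data tending to $0$ in $H^s(\T)$ for all
$s<-1$, whose solutions at time $T$ do not tend to $0$ in $\mathcal D'(\T)$.
\item[(b)] If $-1\leq s<-1/2-\alpha$, the map
$u_0\mapsto u\in\mathcal C([0,T],H^s(\T))$ is not uniformly continuous on
any ball of $H^s_0$ centered at $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also gives a continuous flow on $H^{-1}_0$ for the weakly damped
equation $\alpha=0$; see Remark \ref{zero}.
\end{remark}

\begin{remark}
Periodicity is essential in our argument. We do not know whether
(\ref{eq}) is well-posed in $H^{-1}(\R)$ when $\alpha<1/2$.
\end{remark}

Section \ref{sec-pre} contains the tools from integrability and the a
priori bounds. Theorems \ref{thlin}, \ref{main} and \ref{opt} are proved
in Sections \ref{sec-lin}, \ref{sec-main} and \ref{sec-opt} respectively.

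\section{Preliminaries}\label{sec-pre}
\subsection{Birkhoff coordinates}
We use the following known results. Part (a) is in \cite{KTr}. Parts (b)
and (c) are proved in \cite{KP,KMT} and \cite{KM}; see Theorems 1.1 and 1.2
in the arXiv version of \cite{KM}. We have composed the Birkhoff map with
$\M$ and rescaled its components.

\begin{proposition}\label{birk}
\begin{enumerate}
\item[(a)] $\M:H^j_0\to H^{j-1}_0$ is a real analytic diffeomorphism for
each integer $j\geq0$.
\item[(b)] There is a real analytic diffeomorphism
$\Psi:r\mapsto(z_n)_{n\geq1}$ from $L^2_0$ onto $\ell^2$, and from each
$H^j_0$ onto the corresponding weighted space, with $\Psi(0)=0$ and
$d\Psi(0)r=(\hat r(n))$, such that $I_n=2\pi n|z_n|^2$ are the KdV actions
of $q=\M(r)$. The flow of $\partial\nabla_qI_n$ multiplies $z_n$ by
$e^{it}$ and fixes the other coordinates. It preserves the periodic
spectrum of $-\partial^2+q$. The translation $\tau_y$ multiplies each
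$z_n$ by $e^{2\pi iny}$.
\item[(c)] KdV reads $\partial_tz_n=i\omega_n^0z_n$. The sequence
$n^{-1}(\omega_n^0-(2\pi n)^3)$ is a real analytic $\ell^\infty$-valued
function of $(|z_n|^2)\in\ell^1$. Near $0$ it equals
$-12\pi|z_n|^2+O(\|z\|^4)$.
\end{enumerate}
\end{proposition}

Put $J_n=|z_n|^2$ and $\Theta_\theta r=\Psi^{-1}((e^{i\theta_n}z_n))$, and
let $X_n(r)$ be the generator of the $n$-th rotation. We denote by
$d\theta$ the product probability measure on $[0,2\pi]^{\mathbb N}$. Then
$$X=\sum_n\omega_nX_n,\qquad\omega_n=\omega_n^0+12\pi n\|r\|^2 .$$

Implicit constants may depend on $\alpha$ and on a compact set
$\K\subset L^2_0$ containing $r$. The closed convex hull of $\K$ is
compact, and so is $\{\Psi^{-1}((c_nz_n)):z\in\Psi(\K),\ |c_n|\leq1\}$. We
enlarge $\K$ finitely many times in these two ways without comment. We say
that a bound holds \emph{holomorphically} if it holds for a holomorphic
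extension to a fixed complex neighborhood of $\K$. By Cauchy's
inequalities it then holds for derivatives and Lipschitz constants too.

Given a mean-zero direction $\rho$, we write
$$\dot F=dF(r)\rho,\quad p=\|\rho\|_{H^{-1}},\quad
\A=\sum_n|\dot J_n|,\quad \LL\rho=dX(r)\rho=-\rho'''+6(r^2\rho)' .$$
For a function of $r$ we set $XF=dF\,X$. For a function of $(r,\rho)$, we
denote by $\D$ the derivative along $r_t=X(r)$, $\rho_t=\LL\rho$. A map is
\emph{covariant} if it commutes with translations.

\begin{lemma}\label{soft}
\begin{enumerate}
\item[(a)] If $F$ is analytic, Banach space valued and invariant under all
$\Theta_\theta$, then
$\|\dot F\|\lesssim\A\sup_{\Psi(\K)}\|d^2(F\circ\Psi^{-1})\|$. In particular,
\begin{equation}\label{freq}|\la r,\rho\ra|+\sup_nn^{-1}|\dot\omega_n|\lesssim\A.\end{equation}
\item[(b)] If $F$ is analytic and covariant, with values in $L^2$ or
$\ell^2$, then along (\ref{r})
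$$\partial_tF=XF-\Lambda F+\NN_F,\qquad\|\NN_F\|\lesssim\|r\|_{H^\alpha}^2,$$
and $\|\dot\NN_F\|\lesssim\|r\|_{H^\alpha}\|\rho\|_{H^\alpha}+\|r\|^2_{H^\alpha}\|\rho\|$.
\item[(c)] Let $\alpha<1/2$. Let $T(r)$ be a smooth family of operators
from $H^{-1}_0$ to $H^{-1}_0$ or $\ell^1$, bounded and Lipschitz on $\K$,
with $T(\tau_yr)\tau_y=\tau_yT(r)$. (On $\ell^1$ we take $\tau_y=1$ and
$\Lambda=0$.) If $r$ solves (\ref{r}) and $\xi_t=\LL\xi-\Lambda\xi+f$, then
$$(\partial_t+\Lambda)(T\xi)=\D(T\xi)+Tf+O(\|r\|_*\|\xi\|_{H^{-1}}).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $F\circ\Psi^{-1}$ is radial in each $z_n$, and its radial
derivative is at most $|z_n|\sup\|d^2(F\circ\Psi^{-1})\|$. For
(\ref{freq}), note that $-\|r\|^2$ is the lowest periodic eigenvalue of
$-\partial^2+\M(r)$. Its eigenfunction is $e^v$, where $v'=r$ and
$\int e^{2v}=1$.

(b) By covariance,
$$\NN_F=dF\,Y-\int\big[F(\tau_yr)-F(r)-dF(r)\delta_yr\big]d\mu .$$
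Apply Taylor's formula, together with $\|Y\|\lesssim\|\Gamma\|_1$ and
\begin{equation}\label{dY}\dot Y=B^{-1}(\dot\Gamma-2\rho Y),\qquad
\|\dot\Gamma\|_1\lesssim\|r\|_{H^\alpha}\|\rho\|_{H^\alpha}.\end{equation}

(c) The error equals
$(dT\,Y)\xi-\int[(T(\tau_yr)-T(r))\tau_y\xi-(dT\,\delta_yr)\xi]\,d\mu$,
and $\|Y\|\lesssim\|r\|_{H^\alpha}^2\lesssim\|r\|_*$.
\end{proof}

\subsection{A priori bounds}
Local well-posedness for smooth data is classical. Put
$|q|_k=\|(\partial+2k)^{-1}q\|$.

\begin{lemma}\label{apriori}
Smooth solutions of (\ref{q}) are global. With constants depending only on
$\alpha$ and on a bound for $\|r(0)\|$, the following hold.
\begin{enumerate}
\item[(a)] $\|r(t)\|$ is nonincreasing and
$\int_0^\infty\|r\|_{H^\alpha}^2dt\lesssim\|r(0)\|^2$.
\item[(b)] There is $k_0$ such that $|q(t)|_k\lesssim|q(0)|_k$ for
$k\geq k_0$ and $t\geq0$.
\item[(c)] $\|q(t)\|_{H^j}\leq C(j,t_0)$ for $t\geq t_0>0$.
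\end{enumerate}
\end{lemma}

\begin{proof}
(a) The eigenvalue $-\|r\|^2$ is conserved by KdV and its gradient in $q$
is $e^{2v}$. By (\ref{LM}),
$\frac d{dt}\|r\|^2=-\la e^{2v},\Gamma(r)\ra\leq-c\|r\|_{H^\alpha}^2$.

(b) If $\kappa>\|r(0)\|$, then for all $t$ there is a unique periodic
$m=\bar m+\tilde m$, with mean $\bar m>0$, such that $m'+m^2=q+\kappa^2$.
The number $\bar m$ is the Floquet exponent, so it is conserved by KdV.
Its gradient is the periodic solution $g$ of $2mg-g'=1$, which is
positive. Hence (\ref{LM}) gives $\frac d{dt}\bar m=\la g,\Gamma(m)\ra\geq0$,
and $\|\tilde m\|^2=\kappa^2-\bar m^2$ is nonincreasing. Moreover
$$q=(\partial+2\bar m)\tilde m+\tilde m^2-\|\tilde m\|^2,\qquad
|f|_k\lesssim k^{-1/2}\|f\|_1 .$$
For large $k$ we solve this equation at $t=0$ by contraction, with
$\bar m=k$ and $\|\tilde m\|\leq2|q(0)|_k$. This fixes $\kappa\leq2k$.
Then $k\leq\bar m(t)\leq2k$, so
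$|q(t)|_k\lesssim\|\tilde m(t)\|\leq2|q(0)|_k$.

(c) We have $\frac d{dt}\|q\|^2=-2\|\Lambda^{1/2}q\|^2\leq-c\|q\|^{2+2\alpha}$,
by interpolation with $H^{-1}$. This settles $j=0$. Let
$\mathcal H_j=\frac12\|\partial^jq\|^2+\cdots$ be the $j$-th KdV integral.
Its terms of degree $d\geq3$ carry $2j+4-2d$ derivatives. The
Gagliardo-Nirenberg inequality therefore gives
$$\big|\mathcal H_j-\tfrac12\|\partial^jq\|^2\big|\leq\tfrac14\|\partial^jq\|^2+C(\|q\|),\qquad
\tfrac d{dt}\mathcal H_j+\tfrac12\|\Lambda^{1/2}\partial^jq\|^2\leq C(\|q\|).$$
This proves global existence and, by interpolation again, (c).
\end{proof}

For $-1<s<0$ we have
$\int_{k_1}^\infty|q|_k^2k^{2s+1}dk\simeq\sum(|n|+k_1)^{2s}|\hat q(n)|^2$.
So for $-1\leq s<0$, part (b) shows that \emph{the orbits of a set of smooth
data that is precompact in $H^s_0$ form a precompact subset of $H^s_0$}.

\subsection{The diagonal Green's function}
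We recall some classical facts from Floquet theory (see \cite{KP,KV}). Let
$V=r'+r^2$. For ${\rm Re}\,\kappa>0$, let $g(x,\kappa)$ be the diagonal
Green's function of $-\partial^2+V+\kappa^2$ on the line. It is the
gradient in $V$ of the Floquet exponent. It continues analytically to the
upper half-plane minus the spectral gaps, which lie on $i\R_+$. With
$\lambda=\kappa^2$,
\begin{equation}\label{g}
g'''=4(V+\lambda)g'+2V'g,\qquad \D g=-g'''+6Vg'=(2V-4\lambda)g'-2V'g .
\end{equation}
Consider the monodromy matrix, based at $x$, of
$\partial-\left(\begin{smallmatrix}\kappa&r\\r&-\kappa\end{smallmatrix}\right)$.
Let $\left(\begin{smallmatrix}b&-e_+\\e_-&-b\end{smallmatrix}\right)$ be its
traceless part, normalized to have determinant $-1$, with the sign for
which $b=1$ when $r=0$. Write $e_\pm=\ell\pm h$. Then
\begin{equation}\label{ode}
b'=2r\ell,\quad\ell'=2\kappa h+2rb,\quad h'=2\kappa\ell,\qquad
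2\kappa g=b+\ell,\quad h=g'-2rg .
\end{equation}
Thus $-h$ is the gradient in $r$ of the Floquet exponent. With
$R_\pm=(\partial\mp2\kappa)^{-1}$,
\begin{equation}\label{fix}e_\pm=2R_\pm(rb),\qquad b^2=1+e_+e_-.\end{equation}

Let $\varphi_n=\nabla_qJ_n$, which has mean zero, and
$\psi_n=2r\varphi_n-\varphi_n'$, so that $\dot J_n=\la\psi_n,\rho\ra$. The
formula for the gradient of an action \cite[Section 7]{KP} reads
$\nabla_qI_n=-\frac1\pi\oint_ng\,d\lambda$, where $\kappa$ runs once around
the $n$-th gap. Hence
\begin{equation}\label{grad}
\varphi_n=\frac{-1}{2\pi^2n}\oint_n(b+\ell)\,d\kappa,\quad
\psi_n=\frac1{\pi^2n}\oint_n\kappa h\,d\kappa,\quad
X_n=-\frac1\pi\oint_n\ell\,d\kappa .
\end{equation}

For $n\geq n_0(\K)$, the $n$-th gap lies in $|\kappa-i\pi n|<1/4$. We then
work in the annulus $\Omega_n=\{1/2\leq|\kappa-i\pi n|\leq1\}$ and set
$[f]_n=\sup_{\pm,\Omega_n}\|R_\pm f\|_\infty$. We have
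$$R_\pm f(x)=\frac1{1-e^{\pm2\kappa}}\int_{x-1}^xe^{\pm2\kappa(x-y)}f(y)\,dy .$$
An integration by parts bounds $[f]_n$ by
$C\sup_{\pm,|x|\leq1}|\int_0^xe^{\pm i\xi y}f(y)dy|$, for every
$\xi\in[2\pi n,2\pi n+1]$. So the Carleson-Hunt maximal inequality gives
$\sum[f]_n^2\lesssim\|f\|^2$. Put
$$\eps_n=[r]_n+n^{-1},\qquad d_n=[\partial^{-1}\rho]_n+p\,\eps_n ,$$
so that $\sum\eps_n^2\lesssim1$ and $\sum d_n^2\lesssim p^2$. By
compactness, for any $\epsilon>0$ there is $n_1$ such that
\begin{equation}\label{tail}
\sum_{n\geq n_1}\eps_n^2\lesssim\epsilon^2\quad\mbox{on the complex $\epsilon$-neighborhood of }\K.
\end{equation}

\begin{lemma}\label{green}
If $n_0$ is large enough, then for $n\geq n_0$ and $\kappa\in\Omega_n$,
holomorphically,
\begin{gather*}
\|e_\pm\|_\infty\lesssim\eps_n,\qquad
\|b-1\|_\infty+\|e_\pm-2R_\pm r\|_{\mathbb A}\lesssim\eps_n^2,\\
\|\dot e_\pm\|\lesssim nd_n,\qquad
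\|\dot e_\pm-2R_\pm\rho\|+\|\dot b-2\ell\,\partial^{-1}\rho\|_\infty\lesssim nd_n\eps_n .
\end{gather*}
For $n<n_0$, on contours chosen locally in $r$, the functions $b,\ell,h$
are holomorphically $O(1)$ in $H^1$ and their variations are $O(p)$ in $L^2$.
\end{lemma}

\begin{proof}
The operators $R_\pm$ are uniformly bounded from $L^1$ to $L^\infty$ and
from $L^2$ to $\mathbb A$. Since $\eps_n$ is small, (\ref{fix}) is solved
by contraction in $L^\infty$, which gives the first line. The solution
found is the right one: periodic solutions of the system in (\ref{ode})
form a line, and the sign is fixed by continuity from $r=0$.

Let $\eta=\partial^{-1}\rho$. From $\rho b=(\eta b)'-2\eta r\ell$ we get
$\dot e_\pm=2\eta b+f_\pm$, where
$$f_\pm=\pm4\kappa R_\pm(\eta b)+2R_\pm\big(r(\dot b-2\eta\ell)\big),\qquad
\dot b-2\eta\ell=\frac{e_+f_-+e_-f_+}{2b}.$$
Hence $\|f_\pm\|_\infty\lesssim nd_n$, and then
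$\|f_\pm\mp4\kappa R_\pm\eta\|_\infty\lesssim nd_n\eps_n$. As
$R_\pm\rho=\eta\pm2\kappa R_\pm\eta$, the second line follows.

For $n<n_0$, conjugate the first order system by
$\exp\left(\begin{smallmatrix}0&\partial^{-1}r\\ \partial^{-1}r&0\end{smallmatrix}\right)$.
Its coefficients become entire functions of $\partial^{-1}r$, whose
variations are $O(p)$ in $L^2$.
\end{proof}

Taking residues of the linear terms in (\ref{grad}), we find for $n\geq n_0$
\begin{equation}\label{phi}
\begin{gathered}
\|\psi_n-\pi_nr\|_\infty+n^{-1}\|\psi_n'-\pi_nr'\|+n\|\varphi_n+\partial^{-1}\pi_nr\|_\infty\lesssim\eps_n^2,\\
\|\varphi_n\|_\infty\lesssim\frac{\eps_n}n,\qquad
\Big\|\sum_{n\geq n_0}\sigma_n\dot\varphi_n\Big\|\lesssim p\,\sup|\sigma_n| .
\end{gathered}
\end{equation}
For a real sequence $\theta$, let $\theta(D)$ be the Fourier multiplier
with symbol $\theta_n$, where $\theta_{-n}=-\theta_n$. In the same way,
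using $\ell=h'/2\kappa$ for the second term, we have holomorphically
\begin{equation}\label{Xn}
\Big\|\sum\theta_nX_n-i\theta(D)r\Big\|_{\mathbb A}+
\Big\|\sum n\theta_nX_n\Big\|_{H^{-1}}\lesssim\sup|\theta_n| .
\end{equation}

\begin{lemma}\label{dual}
As an operator on $H^{-1}_0$, $d\Theta_\theta(r)$ is bounded and Lipschitz
in $r\in\K$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
We have $X_n=-\frac1{2\pi}\partial\oint_nh\,d\kappa/\kappa$, and $h$ is a
gradient. So $X_n$ is Hamiltonian for the symplectic form
$\la\partial^{-1}\rho_1,\rho_2\ra$. Hence $\Theta_\theta$ preserves this
form for finitely supported $\theta$, and for all $\theta$ by continuity.
This means that
$\partial^{-1}d\Theta_\theta(r)=(d\Theta_\theta(r)^{-1})^*\partial^{-1}$.
The claim now follows from the corresponding bounds on $L^2_0$, which are
given by Proposition \ref{birk}.
\end{proof}

\section{The linearized estimate}\label{sec-lin}
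In this section $0<\alpha<1/2$, and $r,\rho$ are smooth. We set
$\bb=1+\|r\|_*+\|r\|_4^4$ and
$$\B(f)=\int\Big(\|f\,\delta_yr\|+\int_0^1\|\tau_{sy}f\,\delta_yr\|\,ds\Big)d\mu(y).$$
Note that $\B(1)\lesssim\|r\|_*$ and $\|\Gamma(r)\|\lesssim\B(r)$. The
equation $f'=Bf-2rf+2\la r,f\ra$ shows that $B^{-1}$ is bounded from $L^2$
to $H^1$. Hence $\|Y\|_{H^1}\lesssim\B(r)$.

\subsection{Space-time estimates}
\begin{lemma}\label{stri}
Let $r:[0,1]\to\K$ solve (\ref{r}). Let $r^\sigma=\sum\sigma_n(t)\pi_nr$,
where $|\sigma_n|\lesssim1$ and $|\partial_t\sigma_n|\lesssim n$. Then for
any interval $I\subset[0,1]$,
$$\int_0^1\Big(\sum_L\|r^\sigma_L\|_4\Big)^4dt\lesssim1,\qquad
\int_I\B(r^\sigma)\,dt\lesssim\int_I\|r\|_*\,dt+|I|^{\frac12-\alpha}.$$
\end{lemma}

\begin{proof}
Let $w(r)=\int e^{-i\theta(D)}\Theta_\theta r\,d\theta$. Differentiating
$e^{-is\theta(D)}\Theta_{s\theta}r$ in $s$ and using (\ref{Xn}), we see
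that $r-w$ is a bounded Lipschitz function of $r$ with values in
$\mathbb A$. Moreover $w(\Theta_\theta r)=e^{i\theta(D)}w(r)$. In
particular $w$ is covariant, so
$\|\delta_y(r-w)\|_{\mathbb A}\lesssim\|\delta_yr\|$. We may therefore
replace $r$ by $w$ in both left-hand sides.

By Lemma \ref{soft}(b), $w_t=i\omega(D)w-\Lambda w+\NN_w$, and
$\int_0^1\|\NN_w\|\lesssim1$. So the $n$-th Fourier coefficient of
$(\partial_t+\partial^3)w^\sigma$ is $O(|n\hat w(n)|+|\hat\NN_w(n)|)$. For
an interval $I'$ with $|I'|\leq1/L$, put
$\|f\|_{I'}=\inf_{I'}\|f\|+\int_{I'}\|f_t+f'''\|$. Then
\begin{equation}\label{wI}
\|w^\sigma_{<2L}\|_{I'}\lesssim1,\qquad
\|w^\sigma_L\|_{I'}\lesssim\int_{I'}(L\|w_L\|+\|\NN_w\|)\quad\mbox{if }|I'|\geq\tfrac1{2L}.
\end{equation}

If $f_1$ has frequencies $\sim L$ and $f_2$ has frequencies less than $2L$,
then
\begin{equation}\label{bil}
\|f_1f_2\|_{L^2(I'\times\T)}\lesssim L^{-1/2}\|f_1\|_{I'}\|f_2\|_{I'}.
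\end{equation}
By Duhamel's formula it suffices to check this for free Airy waves. When
$|n|\gtrsim L$, the quantity $m^3+(n-m)^3=n^3/4+3n(m-n/2)^2$ falls in a
given interval of length $L$ for $O(1)$ integers $m$. Plancherel's theorem
then gives (\ref{bil}) if $f_2$ has frequencies less than $L/2$, or if all
the frequencies have the same sign. The latter case is an $L^4$ estimate,
and H\"older's inequality covers the remaining one.

Summing over $L$ intervals, we obtain
$$\|w_L^\sigma\|^4_{L^4([0,1]\times\T)}\lesssim\int_0^1\|w_L\|+L^{-1}\lesssim L^{-\alpha}$$
by Lemma \ref{apriori}(a). This proves the first estimate. For the second,
write, for any translation $\tau$,
$$\tau w^\sigma\,\delta_yw=\sum_L\big(\tau w^\sigma_{<2L}\,\delta_yw_L+\tau w^\sigma_L\,\delta_yw_{<L}\big).$$
By (\ref{wI}) and (\ref{bil}), the $L$-th term has norm in $L^1(I,L^2)$ at
most
$$C\min(1,L|y|)\Big(\int_I\|w_L\|+L^{-1}\min(1,L|I|)^{1/2}\Big).$$
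Integration in $d\mu$ turns $\min(1,L|y|)$ into $CL^{2\alpha}$. It remains
to sum over $L$.
\end{proof}

\subsection{The effect of damping on the actions}
Set $F_n=\la\varphi_n,V\ra=\la\psi_n,r\ra-\la\varphi_n,r^2\ra$ and
$\mathcal R_n=\gamma_n^{-1}\la\psi_n,(\Lambda-\gamma_n)r\ra$. Along (\ref{r}),
\begin{equation}\label{act}
\gamma_n^{-1}\partial_tJ_n=-F_n-\mathcal R_n+\la\varphi_n,\gamma_n^{-1}\Gamma-r^2\ra .
\end{equation}
The term $F_n$ is the effect of a constant damping. We first dispose of
$\mathcal R_n$.

\begin{lemma}\label{comm}
$\sum_{n\geq n_0}|\dot{\mathcal R}_n|\lesssim p$.
\end{lemma}

\begin{proof}
We have $h=4\kappa(\partial^2-4\kappa^2)^{-1}(rb)$ and
$(\Lambda-\gamma_n)\pi_n=0$. So
$$\mathcal R_n=\frac1{\pi^2n}\oint_n\kappa\,\la r(b-1),\mathfrak mr\ra\,d\kappa,\qquad
\mathfrak m=\frac{4\kappa(\Lambda-\gamma_n)}{\gamma_n(\partial^2-4\kappa^2)} .$$
Since $2\alpha\leq1$, the symbol of $\mathfrak m$ at frequency $m$ is
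$O((n+|m|)^{-1})$. By Hilbert's inequality,
$s_n=\sup_\kappa\|\mathfrak mr\|_\infty$ is square summable. Lemma
\ref{green} and $b'=2r\ell$ give
\begin{align*}
|\la\rho(b-1),\mathfrak mr\ra|+|\la r(b-1),\mathfrak m\rho\ra|&\lesssim p(\eps_ns_n+\eps_n^2),\\
|\la r\dot b,\mathfrak mr\ra|&\lesssim p\,\eps_ns_n+d_n\eps_n .
\end{align*}
The sum over $n$ of these bounds is $O(p)$.
\end{proof}

The next proposition contains the main cancellation. It involves no small
divisors.

\begin{proposition}\label{flux}
Let $\epsilon>0$ be small and $n_1\geq n_1(\epsilon)$. For $n\geq n_1$ there are
translation invariant analytic functions $A_n,U_n$ such that
$$F_n=2J_n+A_n+XU_n .$$
With sums over $n\geq n_1$, and constants independent of $\epsilon$ and $n_1$,
\begin{gather*}
\sum|\dot A_n|\lesssim\epsilon\A,\qquad\sum|d(XU_n)\rho|\lesssim\|\rho\|,\\
\sum|\dot U_n|\lesssim p,\qquad\sum\gamma_n|\dot U_n|\lesssim\|r\|_*\,p .
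\end{gather*}
Moreover, $(dU_n):H^{-1}_0\to\ell^1$ is Lipschitz in $r$.
\end{proposition}

\begin{proof}
\emph{The identity.} Let $g,\tilde g$ correspond to
$\lambda\neq\tilde\lambda$, and set
$$W=\tilde gg'-\tilde g'g,\qquad
P=g''\tilde g+g\tilde g''-g'\tilde g'-(4V+2\lambda+2\tilde\lambda)g\tilde g .$$
Using (\ref{g}) and $\D V=-V'''+6VV'$, one computes
\begin{align*}
P'&=2(\lambda-\tilde\lambda)W,\\
\D P&=4(\lambda-\tilde\lambda)\big(VW+\tilde g'g''-g'\tilde g''-2\lambda\tilde gg'+2\tilde\lambda g\tilde g'\big).
\end{align*}
The first line gives $\int\tilde gg'=0$. Then (\ref{g}) gives
$\int(\tilde g'g''-g'\tilde g'')=-4\int VW$. Therefore
$$X\int P=-12(\lambda-\tilde\lambda)\int VW .$$
On the other hand, the derivative of $g$ with respect to $V$ in the
direction $\tilde g'$ is $W/(2(\lambda-\tilde\lambda))$
\cite[Section 3]{KV}. So the derivative of $\int Vg$ in that direction is
$\int VW/(2(\lambda-\tilde\lambda))$. Integrating around the gaps $n$ and
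$m$, we obtain
\begin{equation}\label{closed}
X_mF_n=X\beta_{nm},\qquad
\beta_{nm}=\frac{-1}{48\pi^3n}\oint_n\oint_m\frac{\int P\,dx}{(\lambda-\tilde\lambda)^2}\,d\tilde\lambda\,d\lambda .
\end{equation}
Here $|\kappa-i\pi n|=1$, and $|\tilde\kappa-i\pi m|=1/2$ if $m\geq n_0$.
Since $X$ commutes with $\Theta_\theta$, (\ref{closed}) yields
$$F_n\circ\Theta_\theta-F_n=X\int_0^1\sum_m\theta_m\,\beta_{nm}\circ\Theta_{s\theta}\,ds .$$
The series converges by (\ref{beta}) below. Averaging in $\theta$ gives the
decomposition, with
$$A_n=\int(F_n-2J_n)\circ\Theta_\theta\,d\theta,\qquad
U_n=-\int\!\!\int_0^1\sum_m\theta_m\,\beta_{nm}\circ\Theta_{s\theta}\,ds\,d\theta .$$

\emph{Estimate of $A_n$.} By Lemma \ref{green},
$\la R_\pm(r(b-1)),r\ra=-\la r(b-1),R_\mp r\ra=O(\eps_n^3)$. Hence
$\la\psi_n,r\ra=2\hat r(n)\hat r(-n)+O(\eps_n^3)$. Integrating along the
segment from $0$ to $r$ gives $J_n=\hat r(n)\hat r(-n)+O(\eps_n^3)$. Thus
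$|F_n-2J_n|\lesssim\eps_n^3+\eps_n/n$ holomorphically. By (\ref{tail}), for
large $n_1$ we have $\sum|F_n-2J_n|\lesssim\epsilon^3$ on the complex
$\epsilon$-neighborhood of $\K$. The first two estimates follow from
Cauchy's inequalities and Lemma \ref{soft}(a).

\emph{Estimate of $U_n$.} By (\ref{ode}),
$$-2\kappa\tilde\kappa P=2\kappa\tilde\kappa h\tilde h+(\lambda+\tilde\lambda)(b\tilde b-\ell\tilde\ell)+(\lambda-\tilde\lambda)(b\tilde\ell-\ell\tilde b).$$
By Cauchy's theorem we may replace $\tilde b$ by $\tilde b-1$ in
$\beta_{nm}$, and also $b$ by $b-1$ if $n\neq m$. Set $\eps_m=1$ and
$d_m=p$ for $m<n_0$. Since
$|\lambda-\tilde\lambda|\simeq(1+|n-m|)(n+m)$, Lemma \ref{green} gives,
holomorphically,
\begin{equation}\label{beta}
|\beta_{nm}|\lesssim\frac{\eps_n\eps_m}{n(1+|n-m|)^2},\qquad
|\dot\beta_{nm}|\lesssim\frac{nd_n\eps_m+md_m\eps_n}{n(1+|n-m|)^2}.
\end{equation}
Using $m\leq n+|n-m|$, we get $\sum_{n,m}n|\beta_{nm}|\lesssim1$ and
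$\sum_{n,m}|\dot\beta_{nm}|\lesssim p$. With Lemma \ref{dual}, this shows
$$\sum n|\dot U_n|\lesssim\|\rho\|,\qquad\sum|\dot U_n|\lesssim p,$$
with Lipschitz dependence on $r$ in both operator norms.

Finally, write $\rho_L=\delta_y\tilde\rho$, where $y=1/(4L)$ and
$\|\tilde\rho\|\lesssim\|\rho_L\|$. By translation invariance,
$dU_n(r)\rho_L=(dU_n(\tau_{-y}r)-dU_n(r))\tilde\rho$. H\"older's inequality
then gives
$\sum\gamma_n|dU_n\,\rho_L|\lesssim L^{2\alpha}\|\delta_{1/(4L)}r\|\,p$.
The sum over $L$ is $O(\|r\|_*p)$.
\end{proof}

\subsection{High-high-low interactions}
The low frequencies of $r\rho$ and $\dot\Gamma$ are not controlled by $p$.
We remove them by means of a local conservation law. For real $\kappa>0$
put $S_\kappa=4\kappa^2(4\kappa^2-\partial^2)^{-1}$, let $S_0$ be the mean,
and set $H_\kappa=1-S_\kappa$. Let
$$\eps=\eps(\kappa)=\sum_L\min(L/\kappa,\kappa/L)^{1/2}\|r_L\| .$$
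Since $\alpha<1/2$,
\begin{equation}\label{env}
\eps\lesssim\min(1,\kappa^{-\alpha}\|r\|_{H^\alpha}),\qquad
\int_1^\infty\eps^2\kappa^{2\alpha-1}d\kappa\lesssim\|r\|_{H^\alpha}^2 .
\end{equation}

\begin{lemma}\label{K}
For $\kappa\geq\kappa_0(\K)$ there is a covariant mean-zero function
$K_\kappa(r,\rho)$, linear in $\rho$, such that
$$(\D+\partial^3)K_\kappa=6\rho H_\kappa r+G_0+G_1'+{\rm const},$$
where
\begin{gather*}
\kappa\|K_\kappa\|_\infty+\kappa^{1/2}\|K_\kappa'\|\lesssim\eps p,\qquad
\|G_1\|_{4/3}\lesssim\kappa^{-1}\|r\|_4\,p,\\
\|G_0\|_1\lesssim(\eps^2+\kappa^{-1}+\eps\kappa^{-1/2}\|r\|_4^2)\,p+\kappa^{-2}|\la r,\rho\ra| .
\end{gather*}
The bound $\|K_\kappa\|_\infty\lesssim p/\kappa$ holds holomorphically.
\end{lemma}

\begin{proof}
Now $R_\pm$ has norm $O(1/\kappa)$ on every $L^j$, and
$\|R_\pm r\|_\infty\lesssim\eps\kappa^{-1/2}$. Solving (\ref{fix}) by
contraction, we get for $j=2,4$
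\begin{gather*}
\|e_\pm\|_\infty\lesssim\eps\kappa^{-1/2},\qquad\|b-1\|_\infty\lesssim\eps^2\kappa^{-1},\qquad\|b-1\|_1\lesssim\kappa^{-2},\\
\|e_\pm-2R_\pm r\|_j\lesssim\eps^2\kappa^{-2}\|r\|_j,\qquad\|\ell\|\lesssim\eps\kappa^{-1}.
\end{gather*}
The last bound uses $R_++R_-=2\partial(\partial^2-4\kappa^2)^{-1}$.

Since $Vg'=(r^2g)'+r'h$, the parts of (\ref{g}) that are odd and even in
$r$ read
$$\D\ell=\LL\ell,\qquad(\D+\partial^3)b=\jmath',\qquad
\jmath=6r^2b+12\kappa rh-12\kappa^2(b-1).$$
Likewise $\D e^{2v}=\LL e^{2v}$. Let $\eta$ be the primitive of $\rho$ with
$\la e^{2v},\eta\ra=0$. Then $\|\eta\|\lesssim p$, and this normalization
gives $(\D+\partial^3)\eta=6r^2\eta'$ with no additional constant. Hence
$$(\D+\partial^3)(\ell\eta)=(6r^2\ell\eta+3\ell'\rho)' .$$

Put $a=1/b$. Define $k$ by $k'=\ell\eta-\la\ell,\eta\ra$ and $\int ak=0$,
and set $K_\kappa=ak$. We have $\|k\|_\infty\lesssim\eps p/\kappa$ and
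$\|k'\|\lesssim\eps\kappa^{-1/2}p$, which gives the bounds on $K_\kappa$.
For some $c$ independent of $x$,
$$(\D+\partial^3)K_\kappa=a(6r^2\ell\eta+3\ell'\rho+c)+k(\D+\partial^3)a+3(a'k')' .$$
Here $(\D+\partial^3)a=\Pi_0+\Pi_1'$, with
$\Pi_0=(a^2)'\jmath+3a^4b'^3$ and $\Pi_1=-a^2\jmath+3a^3b'^2$. These satisfy
$$\|\Pi_0\|_1+\|\Pi_1\|\lesssim\|r\|_4^2,\qquad\|\Pi_1\|_{4/3}\lesssim\|r\|_4 .$$
Also $a\ell'=2(H_\kappa r+\chi)$, where $\chi=\kappa(ah-(R_+-R_-)r)$. Using
$h'=2\kappa\ell$, we find $\|\chi'\|\lesssim\eps^2$ and
$\|\chi\|_4\lesssim\|r\|_4/\kappa$. So the identity holds with constant $c$
and
\begin{align*}
G_0&=G+c(a-1),\qquad G=6ar^2\ell\eta+k\Pi_0-k'\Pi_1-6\eta\chi',\\
G_1&=k\Pi_1+3a'k'+6\eta\chi .
\end{align*}
H\"older's inequality bounds $G$ and $G_1$ as claimed. Taking the mean of
the identity gives $c\int a=-6\la\rho,H_\kappa r\ra-\int G$. Hence
$|c|\lesssim|\la r,\rho\ra|+\kappa p+\|G\|_1$, and we conclude with
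$\|a-1\|_1\lesssim\kappa^{-2}$.
\end{proof}

Let $M\geq\kappa_0$. We have $\Lambda=\int_0^\infty H_\kappa\,d\nu$ with
$d\nu=c'_\alpha\kappa^{2\alpha-1}d\kappa$. Define
\begin{gather*}
K^M=\frac13\int(1+S_\kappa)K_{\max(\kappa,M)}\,d\nu(\kappa),\qquad Z^M\rho=B^{-1}K^M,\\
E^M\rho=B^{-1}\dot\Gamma-(\D-\LL)Z^M\rho .
\end{gather*}
Define $\tilde Z^M$ and $\tilde E^M$ in the same way, with $\nu$ replaced
by the mass $M^{2\alpha}$ at $\kappa=0$, and $\Gamma$ by $M^{2\alpha}r^2$.
For smooth $r$, differentiation of (\ref{fix}) shows that $e_\pm$ is
$O(1/\kappa)$ in every $H^j$. So $Z^M$ and $\tilde Z^M$ map $H^{j-1}_0$ to
$H^{j+1}_0$ for all $j\geq0$.

\begin{proposition}\label{nf}
Holomorphically, $\|Z^M\rho\|_{H^1}\lesssim M^{2\alpha-1}p$. If
$\int\varphi=0$ and $\psi=2r\varphi-\varphi'$, then
\begin{align*}
|\la\psi,E^M\rho\ra|\lesssim\Big[&\B(\varphi')+M^{2\alpha}(\|\varphi'\|_4+M\|\varphi\|_4)\|r\|_4+\|\varphi\|_\infty\bb\\
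&+M^{\alpha-1}\|r\|_{H^\alpha}(\|\psi'\|+M\|\psi\|)\Big]p+M^{2\alpha-2}\|\varphi\|_\infty|\la r,\rho\ra| .
\end{align*}
The same bounds hold for $\tilde Z^M$ and $\tilde E^M$.
\end{proposition}

\begin{proof}
The proof is the same for both measures. By Lemma \ref{K} and (\ref{env}),
$\|K^M\|_\infty\lesssim M^{2\alpha-1}p$, which gives the first claim, and
\begin{equation}\label{KM}
M\|K^M\|_\infty+M^{1/2}\|(K^M)'\|\lesssim M^\alpha\|r\|_{H^\alpha}\,p .
\end{equation}
Modulo constants, $\Gamma=\int(2rH_\kappa r-H_\kappa(r^2))\,d\nu$. Therefore
\begin{equation}\label{dG}
\la\psi,B^{-1}\dot\Gamma\ra=\la\varphi,\dot\Gamma\ra
=2\int\la\rho,(\varphi+S_\kappa\varphi)H_\kappa r+\mathcal E_\kappa\ra\,d\nu,
\end{equation}
where $\mathcal E_\kappa=S_\kappa\varphi\,S_\kappa r-S_\kappa(\varphi r)$.

\emph{The commutator.} The function $\mathcal E_0$ is constant. For
$\kappa>0$, let $s_\kappa(y)=\kappa e^{-2\kappa|y|}$ be the kernel of
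$S_\kappa$. As in \cite{CET}, we write
$$\mathcal E_\kappa(x)=-\frac12\iint(\varphi(x_1)-\varphi(x_2))(r(x_1)-r(x_2))\,s_\kappa(x-x_1)s_\kappa(x-x_2)\,dx_1dx_2 .$$
Differentiating the kernels gives
$\|\mathcal E_\kappa'\|\lesssim\int\kappa^2e^{-\kappa|y|}\|\delta_y\varphi\,\delta_yr\|\,dy$.
Since $\delta_y\varphi=y\int_0^1\tau_{sy}\varphi'ds$, we get
$\int\|\mathcal E_\kappa'\|\,d\nu\lesssim\B(\varphi')$.

\emph{The main term.} For $\kappa<M$ we replace $H_\kappa r$ by $H_Mr$ in
(\ref{dG}). The error is acceptable, because
$\nu([0,M])\lesssim M^{2\alpha}$ and
$$\big\|\big((\varphi+S_\kappa\varphi)(S_M-S_\kappa)r\big)'\big\|\lesssim(\|\varphi'\|_4+M\|\varphi\|_4)\|r\|_4 .$$
By Lemma \ref{K}, what remains of (\ref{dG}) is
$\la\varphi,(\D+\partial^3)K^M\ra$, up to an error
$\int(\|\varphi\|_\infty\|G_0\|_1+\|\varphi'\|_4\|G_1\|_{4/3})\,d\nu$, with
$G_0,G_1$ taken at $\max(\kappa,M)$. This is acceptable by (\ref{env}).

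\emph{Return to $Z^M$.} Write $K=K^M$ and $Z=Z^M\rho$, so that
$K=(\partial+2r)Z-2\la r,Z\ra$. The operator $\partial+2r$ intertwines the
linearized mKdV and KdV equations. Hence
$$\la\psi,(\D-\LL)Z\ra=\la\varphi,(\D+\partial^3)K-6(VK)'\ra-12\la r,Z\ra\la\psi,r'\ra .$$
The last term is $O(\|K\|_\infty\|\psi'\|)$. Since
$(VK)'=(\partial+2r)(r'K)+r^2K'$,
$$|\la\varphi,(VK)'\ra|\lesssim\|\psi'\|\|K\|_\infty+\big(\|\psi\|_\infty+\|\varphi\|_\infty\|r\|_4^2\big)\|K'\| .$$
We conclude by (\ref{KM}) and
$M^{1/2}\|\psi\|_\infty\lesssim\|\psi'\|+M\|\psi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thlin}}
We shall fix a large $M_0$, a small $\epsilon$, and then a large dyadic
$n_1$. Constants $C$ do not depend on these choices, while constants $C'$
may.

\medskip\noindent\textbf{Change of unknown.}
Let $Z=Z^{M_0}$, which has norm at most $1/2$ on $H^{-1}_0$, and write
$\rho=\xi+Z\xi$. Then $\xi$ is smooth, $\|\xi\|_{H^{-1}}\simeq p$ and
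$\|Z\xi\|_{H^1}\lesssim p$. Set $f=\xi_t-\LL\xi+\Lambda\xi$. By (\ref{dY})
and Lemma \ref{soft}(c),
$$(1+Z)f=E^{M_0}\xi-2B^{-1}(\xi Y)+dY\,Z\xi+O(\|r\|_*p)\quad\mbox{in }H^{-1}.$$
The second term is $O(\|Y\|_{H^1}p)$ and the third is $O(\bb p)$. To
estimate the first, let $\psi_0$ be a unit vector of $H^1_0$ and take
$\varphi=(B^{-1})^*\psi_0$ in Proposition \ref{nf}. Then $\psi-\psi_0$ is a
bounded constant, $\|\varphi\|_{H^1}\lesssim1$ and
$|\varphi'|\lesssim1+|r|$. Using (\ref{freq}), we obtain
\begin{equation}\label{f}
\|f\|_{H^{-1}}\leq C'(\bb+\B(r))\,p+CM_0^{2\alpha-2}\A .
\end{equation}

\medskip\noindent\textbf{Estimate of $p$.}
Let $\theta_n(t)=-\int_0^t\omega_n$ and $\zeta=d\Theta_{\theta(t)}(r)\xi$.
By Lemma \ref{dual}, $\|\zeta\|_{H^{-1}}\simeq p$. Since
$X=\sum\omega_nX_n$, for fixed $\theta$ we have
$$\D(d\Theta_\theta\,\xi)=\sum\omega_n\partial_{\theta_n}d\Theta_\theta\,\xi+d\Theta_\theta\sum(d\omega_n\xi)X_n .$$
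The first sum is canceled by the time dependence of $\theta$. So Lemma
\ref{soft}(c) gives
$$\zeta_t+\Lambda\zeta=d\Theta_\theta\Big(f+\sum(d\omega_n\xi)X_n\Big)+O(\|r\|_*p).$$
Let $I=[t_0,t_1]\subset[0,1]$ and $\Delta_I=\int_I\bb+|I|^{1/2-\alpha}$. By
(\ref{freq}), (\ref{Xn}), (\ref{f}) and Lemma \ref{stri},
\begin{equation}\label{p}
p(t_1)\leq C'\Big(p(t_0)+\Delta_I\sup_Ip+\int_I\A\Big).
\end{equation}

\medskip\noindent\textbf{Estimate of $\A$.}
For $n\sim M\geq n_1$, set
$$T_n=dU_n-dJ_n\big(\gamma_n^{-1}Z^M-M^{-2\alpha}\tilde Z^M\big),\qquad
\fa_n=\gamma_n^{-1}\dot J_n+T_n\xi .$$
On the block $n\sim M$, the second part of $T_n$ has norm $O(1/M)$ from
$H^{-1}_0$ to $\ell^1$, holomorphically. By Proposition \ref{flux}, the
family $(T_n)$ therefore satisfies the assumptions of Lemma \ref{soft}(c),
and $\sum\gamma_n|T_n\xi|\lesssim\bb p$. For $n<n_1$ we have
$|\dot J_n|\leq C'p$, because $\psi_n$ is bounded in $H^1$. Hence
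\begin{equation}\label{Aa}\A\leq\sum\gamma_n|\fa_n|+C'\bb p .\end{equation}

We now linearize (\ref{act}). We use $d(XU_n)\xi=\D(dU_n\,\xi)$ and
$\D(dJ_n\,Z^M\xi)=\la\psi_n,(\D-\LL)Z^M\xi\ra$; the latter follows from
$XJ_n=0$. This gives
\begin{equation}\label{an}
\partial_t\fa_n+2\gamma_n\fa_n=\la\psi_n,\gamma_n^{-1}E^M\xi-M^{-2\alpha}\tilde E^M\xi\ra+f_n ,
\end{equation}
where $f_n$ consists of the following terms, which we estimate in $\ell^1$.
\begin{itemize}
\item The term $2\gamma_nT_n\xi-\dot{\mathcal R}_n$ and the error from
Lemma \ref{soft}(c) are $O(\bb p)$, by Lemma \ref{comm}.
\item The term $\la\dot\varphi_n,\gamma_n^{-1}\Gamma-r^2\ra$ is
$O((\B(r)+\|r\|_4^2)p)$, by (\ref{phi}).
\item The error made by replacing $\rho$ with $\xi$ in $d(XU_n)\rho$ and in
$\la\varphi_n,\gamma_n^{-1}\dot\Gamma-2r\rho\ra$ is $O(\bb p)$, by
Proposition \ref{flux}, (\ref{dY}) and (\ref{phi}).
\item The term $T_nf-\dot A_n$ is at most $C\|f\|_{H^{-1}}+C\epsilon\A$.
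\end{itemize}
By (\ref{f}), we can fix $M_0$ and $\epsilon$ so that
$\sum|f_n|\leq C'(\bb+\B(r))p+\A/4$.

Let $\sigma_n$ solve, backward on $I$,
$$-\partial_t\sigma_n+2\gamma_n\sigma_n=\gamma_n\sgn\fa_n,\qquad\sigma_n(t_1)=\sgn\fa_n(t_1),$$
and extend it by constants outside $I$. Then $|\sigma_n|\leq1$ and
$|\partial_t\sigma_n|\lesssim n$. We multiply (\ref{an}) by $\sigma_n$, sum
over $n$ and integrate over $I$.

After multiplying $\sigma_n$ by bounded constants, the terms containing
$E^M$ and $\tilde E^M$ are those of Proposition \ref{nf}, with
$\varphi=M^{-2\alpha}\sum_{n\sim M}\sigma_n\varphi_n$. Put
$c_M=M^{-\alpha}+\sum_{n\sim M}\eps_n^2$, so that $\sum c_M\lesssim1$. By
(\ref{phi}),
\begin{align*}
M^{2\alpha}\|\varphi\|_\infty&\lesssim M^{-1/2},&
M^{2\alpha}(\|\psi'\|+M\|\psi\|)&\lesssim M,\\
M^{2\alpha+1}\|\varphi\|_4&\lesssim\|r^\sigma_M\|_4+c_M,&
M^{2\alpha}|\varphi'|&\lesssim|r^\sigma_M|+c_M(1+|r|).
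\end{align*}
So each of these terms is at most
$$C\big[c_M(\bb+\B(r))+M^{-2\alpha}\B(r^\sigma_M)+\|r^\sigma_M\|_4\|r\|_4\big]p+CM^{-5/2}\A .$$
We sum over $M\geq n_1$ and apply Lemma \ref{stri}. For large $n_1$, this
gives
$$\sum|\fa_n(t_1)|+\int_I\sum\gamma_n|\fa_n|\leq\sum|\fa_n(t_0)|+C'\Delta_I\sup_Ip+\frac12\int_I\A .$$
By (\ref{Aa}), it follows that
\begin{equation}\label{A}
\sum|\fa_n(t_1)|+\frac12\int_I\A\leq\sum|\fa_n(t_0)|+C'\Delta_I\sup_Ip .
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Let $\mathfrak e=p+\sum|\fa_n|$. By (\ref{p}) and (\ref{A}), we have
$\sup_I\mathfrak e\leq C'\mathfrak e(t_0)$ whenever $\Delta_I$ is less than
a fixed constant. By Lemma \ref{stri}, $[0,1]$ splits into at most
$C'(1+\int_0^1\|r\|_*)$ such intervals. Finally, (\ref{phi}) gives
$\|\sum_{n\sim M}\pm\psi_n\|_{H^\alpha}\lesssim M^\alpha$ for any choice of
signs. Hence
$$\mathfrak e(0)\lesssim p(0)+\sum_MM^{-\alpha}\|\rho(0)\|_{H^{-\alpha}}\lesssim\|\rho(0)\|_{H^{-\alpha}},$$
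and the theorem is proved.\qed

\section{Proof of the main result}\label{sec-main}
Let $\Phi_t$ be the flow of (\ref{r}) on smooth data, and let
$\K_0\subset L^2_0$ be compact. We may assume that $\K_0$ is convex and
stable under Fourier truncation. By Lemma \ref{apriori}, the orbits of its
smooth elements lie in a compact set $\K$. We claim that $\Phi$ is
uniformly continuous from these elements to $\mathcal C([0,1],L^2_0)$.

We write $z=\Psi(r)$, and identify sequences with real functions through
their Fourier coefficients. By covariance,
$\|\delta_yz\|\simeq\|\delta_yr\|$. By Lemmas \ref{soft}(b) and
\ref{apriori}(a),
\begin{equation}\label{z}
\partial_tz_n=(i\omega_n-\gamma_n)z_n+(\NN_\Psi)_n,\qquad
\int_0^\infty\|\NN_\Psi\|\,dt\lesssim\|r(0)\|^2 .
\end{equation}

\medskip\noindent\textbf{The case $\alpha<1/2$.}
Suppose first that $r(0)$ has frequencies at most $2N$, with $N\geq2$. By
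(\ref{z}),
$$L^{2\alpha}\int_0^1\|z_L\|\lesssim\|z_L(0)\|+\int_0^1\|(\NN_\Psi)_L\|,$$
and the right-hand side is $O(1)$ in $\ell^2_L$. We also have
$L\|z_L\|\lesssim\|r'\|\leq\|q\|\leq\|q(0)\|\lesssim N$. Using the first
bound for $L\leq N^{1/(1-2\alpha)}$ and the second for larger $L$, we get
$$\int_0^1\|r\|_*\,dt\lesssim\sqrt{\log N}.$$
Apply Theorem \ref{thlin} along the segment joining two such data. This
gives
$$\|\Phi_tr_0-\Phi_t\tilde r_0\|_{H^{-1}}\lesssim e^{C\sqrt{\log N}}\|r_0-\tilde r_0\|_{H^{-\alpha}},\qquad0\leq t\leq1 .$$

For general smooth data in $\K_0$ we argue as in \cite{BS}. The truncations
at frequencies $N$ and $2N$ differ by $O(N^{-\alpha})$ in $H^{-\alpha}$, and
the solutions with truncated data converge to the smooth solution. Summing
over dyadic scales, we obtain for every $N$
$$\|\Phi_tr_0-\Phi_t\tilde r_0\|_{H^{-1}}\lesssim N^{-\alpha/2}+N^{\alpha/2}\|r_0-\tilde r_0\| .$$
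On the compact set $\K$, the identity map is uniformly continuous from
$H^{-1}$ to $L^2$. The claim follows.

\medskip\noindent\textbf{The case $\alpha\geq1/2$.}
Let $\rho$ solve the linearized equation and set $\zeta=d\Psi(r)\rho$. By
covariance,
$\|\rho\|_{H^\alpha}\lesssim\|\zeta\|_{H^\alpha}+\|r\|_{H^\alpha}\|\zeta\|$.
Also $|\dot\omega_n|\lesssim n\|\zeta\|\lesssim\gamma_n\|\zeta\|$.
Linearizing (\ref{z}) and using Lemma \ref{soft}(b), we find
$$\frac d{dt}\|\zeta\|^2+c\|\zeta\|_{H^\alpha}^2\lesssim
\|r\|_{H^\alpha}\|\zeta\|_{H^\alpha}\|\zeta\|+\|r\|_{H^\alpha}^2\|\zeta\|^2 .$$
Gronwall's lemma and Lemma \ref{apriori}(a) give
$\|\rho(t)\|\lesssim\|\rho(0)\|$, which proves the claim. The same argument,
with $\omega_n^0$ in place of $\omega_n$, applies to (\ref{q}) directly. So
the flow of (\ref{q}) is Lipschitz on every compact subset of $H^{-1}_0$,
and therefore locally Lipschitz.

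\medskip\noindent\textbf{End of the proof.}
Every convergent sequence of data lies in a compact set. So $\Phi$ extends
continuously to $L^2_0$, on $[0,1]$ and then on $[0,T]$ by iteration. The
Miura map, the translation by $6\int_0^t\|r\|^2$ and the Galilean
transformation act continuously on continuous curves. Hence the smooth flow
of (\ref{eq}) extends to a continuous map from $H^{-1}(\T)$ to
$\mathcal C([0,T],H^{-1}(\T))$. The compactness statement following Lemma
\ref{apriori} gives the same conclusion in $H^s(\T)$ for $-1<s<0$. By Lemma
\ref{apriori}(c), the limits are smooth classical solutions for $t>0$.

Let $u$ be any solution in the class of Theorem \ref{main}. For $t_0>0$,
uniqueness of smooth solutions shows that $u(t_0+\cdot)$ is the image of
$u(t_0)$ under this flow. Letting $t_0\to0$ shows that $u$ is the image of
$u_0$. This proves uniqueness.\qed

\begin{remark}\label{zero}
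\rm For $\alpha=0$ and mean-zero data, take for $\mu$ the Lebesgue measure
on $[-1/2,1/2]$ and for $\nu$ the unit mass at $0$, and replace $\|r\|_*$ by
$\|r\|$. Then (\ref{act}) reduces to $\partial_tJ_n=-F_n$, so one can take
$T_n=dU_n$. Since $\B(r)\lesssim\|r\|_4^2$, the only part of Lemma
\ref{stri} that is needed is $\int_0^1\|r\|_4^4\lesssim1$. This follows from
(\ref{bil}) and the Littlewood-Paley inequality, because
$\|w_L\|_{I'}\lesssim\|w_L(0)\|+\int_0^1\|(\NN_w)_L\|$, which is square
summable in $L$. Section \ref{sec-lin} then gives
$\|\rho(t)\|_{H^{-1}}\lesssim\|\rho(0)\|$. As above, the smooth flow extends
continuously to $H^{-1}_0$.
\end{remark}

\section{Proof of Theorem \ref{opt}}\label{sec-opt}
We work in a small ball of $L^2_0$. It is invariant by Lemma
\ref{apriori}(a), and on it the bounds of Proposition \ref{birk} and Lemma
\ref{soft}(b) are uniform. We use $r=\M^{-1}(q)$ without translation, so
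that (\ref{z}) holds with the frequencies $\omega_n^0$.

Suppose that $\|r(0)\|\lesssim\epsilon$, and let $z^0$ solve
$\partial_tz^0_n=(i\omega_n^0(r(t))-\gamma_n)z_n^0$ with
$\|z^0(0)-z(0)\|\lesssim\epsilon^2$. The energy estimate for (\ref{z}) gives
\begin{equation}\label{z0}
\|z-z^0\|_{L^\infty_tL^2}+\|z-z^0\|_{L^2_tH^\alpha}\lesssim\epsilon^2 .
\end{equation}

\medskip\noindent\textbf{Proof of (a).}
As in \cite{MV}, we use a transfer from high to low frequencies. Let
$$r_*=\M^{-1}(-4\epsilon^2\cos2\pi x),\qquad
r_k=r_*+2\epsilon\cos2\pi kx+2\epsilon\cos2\pi(k+1)x .$$
The data $\M(r_k)$ are bounded in $H^{-1}$ and tend weakly to $0$. So they
tend to $0$ in $H^s$ for all $s<-1$. By (\ref{grad}), $\psi_1$ is bounded in
$H^1$ near $r=0$. Since $r_k\to r_*$ in $H^{-1}$, it follows that
$|z_1(r_k)|\to|z_1(r_*)|\simeq\epsilon^2$.

By Taylor's formula, $(\NN_\Psi)_1$ is a quadratic form in $r$, bounded on
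$H^\alpha$, plus $O(\epsilon\|r\|^2_{H^\alpha})$. By covariance this form is
$\sum_{m\geq1}c_m\hat r(m+1)\hat r(-m)$, with $|c_m|\lesssim\gamma_m$.
Covariance also gives $\|r-z\|_{H^\alpha}\lesssim\epsilon\|r\|_{H^\alpha}$.
Take $z^0(0)=r_k-r_*$ in (\ref{z0}). Then
$$(\NN_\Psi)_1=c_k\,z^0_{k+1}\overline{z^0_k}+O(\epsilon^3)\quad\mbox{in }L^1_t .$$
We have $\omega^0_{k+1}-\omega^0_k-\omega^0_1=24\pi^3k^2+O(k)$. So one
integration by parts in Duhamel's formula shows that the first term
contributes $O((k+\gamma_k)/k^2)=o(1)$ to $z_1(T)$. Therefore
$$\liminf_{k\to\infty}|z_1(T)|\geq c\,e^{-\gamma_1T}\epsilon^2-C\epsilon^3>0$$
for small $\epsilon$. By Lemma \ref{apriori}(c), the solutions at time $T$
are bounded in $L^2$. If they tended to $0$ in $\mathcal D'$, they would do
so in $H^{-1}$, and $z_1(T)$ would tend to $0$. This is a contradiction.

\medskip\noindent\textbf{Proof of (b).}
Let $c>0$ be small, $\epsilon_N=cN^{-1-s}$ and
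$\epsilon\in[\epsilon_N,2\epsilon_N]$. Let $q^\epsilon$ be the solution with
$z_N(0)=\epsilon$ and $z_n(0)=0$ for $n\neq N$. It has period $1/N$. By
covariance,
$\|\delta_y\partial_\epsilon q^\epsilon(0)\|_{H^{-1}}\lesssim\min(1,N|y|)$
for $0\leq\epsilon\leq2\epsilon_N$. Hence
$$\|q^\epsilon(0)\|_{H^s}\lesssim c,\qquad
\|q^\epsilon(0)-q^{\epsilon'}(0)\|_{H^s}\lesssim N^{1+s}|\epsilon-\epsilon'| .$$
At time $t_N=1/\gamma_N$, Proposition \ref{birk}(c) and (\ref{z0}) give
$z_N=\epsilon e^{-1+i\vartheta(\epsilon)}+O(\epsilon^2)$. Here $\vartheta$ is
continuous and, for some $c'=c'(\alpha)>0$,
$$\vartheta(\epsilon)=\int_0^{t_N}\omega_N^0\,dt=(2\pi N)^3t_N-c'N^{1-2\alpha}\epsilon^2(1+O(\epsilon)).$$
Since $s<-1/2-\alpha$, we have $N^{1-2\alpha}\epsilon_N^2\to\infty$. So there
are $\epsilon,\epsilon'\in[\epsilon_N,2\epsilon_N]$ with
$|\epsilon-\epsilon'|=o(\epsilon_N)$ and
$\vartheta(\epsilon)-\vartheta(\epsilon')=\pi$. The distance between the two
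data tends to $0$ in $H^s$, whereas
$$\|q^\epsilon(t_N)-q^{\epsilon'}(t_N)\|_{H^s}\gtrsim N^{1+s}\|q^\epsilon(t_N)-q^{\epsilon'}(t_N)\|_{H^{-1}}\gtrsim c .$$
This proves (b).\qed

\begin{thebibliography}{99}\small
\bibitem{BS} J. L. Bona and R. Smith, The initial-value problem for the Korteweg-de Vries equation, Philos. Trans. Roy. Soc. London A 278 (1975), 555--601.
\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II, Geom. Funct. Anal. 3 (1993), 209--262.
\bibitem{BK} T. Buckmaster and H. Koch, The Korteweg-de Vries equation at $H^{-1}$ regularity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 1071--1098.
\bibitem{CP} X. Carvajal and R. Pastr\'an, Well-posedness for a family of perturbations of the KdV equation in periodic Sobolev spaces of negative order, arXiv:1105.2995.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$, J. Amer. Math. Soc. 16 (2003), 705--749.
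\bibitem{CET} P. Constantin, W. E and E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.
\bibitem{GW} Z. Guo and B. Wang, Global well-posedness and inviscid limit for the Korteweg-de Vries-Burgers equation, J. Differential Equations 246 (2009), 3864--3901.
\bibitem{HP} J. Han and L. Peng, The well-posedness of the dissipative Korteweg-de Vries equations with low regularity data, Nonlinear Anal. 69 (2008), 171--188.
\bibitem{KMT} T. Kappeler, C. M\"ohr and P. Topalov, Birkhoff coordinates for KdV on phase spaces of distributions, Selecta Math. 11 (2005), 37--98.
\bibitem{KM} T. Kappeler and J.-C. Molnar, On the wellposedness of the KdV/KdV2 equations and their frequency maps, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 101--160; arXiv:1605.06690.
\bibitem{KP} T. Kappeler and J. P\"oschel, \emph{KdV \& KAM}, Springer, 2003.
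\bibitem{KTr} T. Kappeler and P. Topalov, Riccati map on $L^2_0(\T)$ and its applications, J. Math. Anal. Appl. 309 (2005), 544--566.
\bibitem{KT} T. Kappeler and P. Topalov, Global wellposedness of KdV in $H^{-1}(\T,\R)$, Duke Math. J. 135 (2006), 327--360.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, A bilinear estimate with applications to the KdV equation, J. Amer. Math. Soc. 9 (1996), 573--603.
\bibitem{KV} R. Killip and M. Vi\c san, KdV is well-posed in $H^{-1}$, Ann. of Math. 190 (2019), 249--305.
\bibitem{KuP} S. B. Kuksin and A. L. Piatnitski, Khasminskii-Whitham averaging for randomly perturbed KdV equation, J. Math. Pures Appl. 89 (2008), 400--428.
\bibitem{Mo} L. Molinet, Sharp ill-posedness results for the KdV and mKdV equations on the torus, Adv. Math. 230 (2012), 1895--1930.
\bibitem{MR1} L. Molinet and F. Ribaud, The Cauchy problem for dissipative Korteweg de Vries equations in Sobolev spaces of negative order, Indiana Univ. Math. J. 50 (2001), 1745--1776.
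\bibitem{MR2} L. Molinet and F. Ribaud, On the low regularity of the Korteweg-de Vries-Burgers equation, Int. Math. Res. Not. (2002), 1979--2005.
\bibitem{MV} L. Molinet and S. Vento, Sharp ill-posedness and well-posedness results for the KdV-Burgers equation: the periodic case, Trans. Amer. Math. Soc. 365 (2013), 123--141.
\bibitem{Sh} M. Shan, Global attractors for the weakly damped forced periodic KdV equation in $H^{-1}$, arXiv:2611.40485.
\bibitem{SM} F. M. Surace and O. Motrunich, Weak integrability breaking perturbations of integrable models, arXiv:2302.12804.
\bibitem{Ve} S. Vento, Global well-posedness for dissipative Korteweg-de Vries equations, arXiv:0706.1730.
\end{thebibliography}

\end{document}
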